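\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section} \numberwithin{equation}{section}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title[The second moment with prime conductors]{The linear term in the second moment of Dirichlet $L$--functions with prime conductors over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every fixed odd prime power $q$, we evaluate the mean square of $L(1/2,\chi_P)$ over the primes $P\in\mathbb{F}_q[x]$ of degree $2g+1$ with an error $O((\log g)^{5/2}\log\log g)$. This improves the error $O_\varepsilon(g^{3/2+\varepsilon})$ of Bui and Florea, and confirms every non-constant term of the polynomial predicted by Andrade, Jung and Shamesaldeen. The main step is an asymptotic orthogonality relation for quadratic character sums just beyond the range of the Weil bound.
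\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime power $q$, and let $\cP_{2g+1}$ be the set of monic irreducible polynomials of degree $2g+1$ in $\mathbb{F}_q[x]$. This paper concerns the mean square of $L(1/2,\chi_P)$ over $P\in\cP_{2g+1}$, as $g\to\infty$.

Andrade, Jung and Shamesaldeen \cite{AJS} predict that this mean square is asymptotic to an explicit cubic polynomial in $g$. The leading term is due to Andrade and Keating \cite{AK}. Bui and Florea \cite{BF} found the quadratic term, with an error $O_\varepsilon(g^{3/2+\varepsilon})$. We find the linear term and bring the error down to a power of $\log g$.

\begin{theorem}\label{main}
For every fixed odd prime power $q$, we have
\begin{align*}
\frac{1}{|\cP_{2g+1}|}\sum_{P\in\cP_{2g+1}}L\big(\tfrac12,\chi_P\big)^2&=\frac{g^3}{3\zeta_q(2)}+g^2\Big(\frac32+\frac1{2q}\Big)+g\Big(\frac{13}{6}-\frac1{6q}\Big)\\
&\qquad+O\big((\log g)^{5/2}\log\log g\big).
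\end{align*}
\end{theorem}

We deduce this from the following orthogonality relation, in which $\cH_{\le g}$ is the set of monic square-free polynomials of degree at most $g$.

\begin{theorem}\label{orth}
For every fixed odd prime power $q$, and uniformly in the complex numbers $c_0,\dots,c_g$, we have
\[
\frac{1}{|\cP_{2g+1}|}\sum_{P\in\cP_{2g+1}}\bigg|\sum_{f\in\cH_{\le g}}c_{\deg(f)}\chi_P(f)\bigg|^2=\bigg(1+O\Big(\frac{\log\log g}{\sqrt{\log g}}\Big)\bigg)\sum_{f\in\cH_{\le g}}|c_{\deg(f)}|^2 .
\]
\end{theorem}

The Weil bound gives such a formula when the degrees are at most $g-C\log g$. For sums that reach degree $g$, the error it gives is $g$ times the main term.

Derivatives can be treated in the same way. Let $\Lambda(s,\chi_P)=q^{g(s-1/2)}L(s,\chi_P)$, and put $\gamma_m(k)=\sum_{i=0}^{k-1}(k-1-2i)^m$, so that $\gamma_0(k)=k$.

\begin{corollary}\label{deriv}
For fixed integers $m_1,m_2\ge0$, we have
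\begin{align*}
&\frac{1}{|\cP_{2g+1}|}\sum_{P\in\cP_{2g+1}}\frac{\Lambda^{(m_1)}(\frac12,\chi_P)\Lambda^{(m_2)}(\frac12,\chi_P)}{(\log q)^{m_1+m_2}}\\
&\qquad=\sum_{k=1}^{g+1}\gamma_{m_1}(k)\gamma_{m_2}(k)-\frac1q\sum_{k=1}^{g-1}\gamma_{m_1}(k)\gamma_{m_2}(k)+O\big((\log g)^{m_1+m_2+5/2}\log\log g\big).
\end{align*}
\end{corollary}

MacMillan \cite{M} recently treated the case $(m_1,m_2)=(2,0)$ with an error $O_\varepsilon(g^{3/2+\varepsilon})$. The corollary recovers his four main terms and adds the term $g(\frac35+\frac1{15q})$.

The predicted polynomial for the second moment has constant term $1$ (see Section \ref{check}). We do not reach this term, so we do not prove the full prediction with an error $o(1)$. It would follow if the relative error in Theorem \ref{orth} were improved to $o((\log g)^{-3})$.

Over the integers, the first moment of quadratic $L$--functions of prime conductor was found by Jutila \cite{J}. The leading term of the second moment was obtained by Baluyot and Pratt \cite{BP} under GRH, and unconditionally by Li \cite{L}. Both of these papers use Selberg's sieve, and Li applies it to the mean square of the tail of the approximate functional equation. Over function fields, homological stability gives any fixed moment in the family of all square-free discriminants once $q$ is large enough \cite{BDPW, MPPRW}. Our argument is analytic and does not require $q$ to be large.

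We now describe the proof. We write $L(1/2,\chi_P)=\sum_{k=1}^{g+1}kB_k$, where $B_k$ is the normalized sum of $\chi_P(f)$ over square-free $f$ of degree $g+1-k$. Up to sign, the $B_k$ are the fundamental characters of $USp(2g)$ evaluated at Frobenius, and expansions of this kind appear in \cite{BG, BDPW}. With the expansion used in \cite{BF}, off-diagonal terms are expected to affect the coefficient of $g$. With this one, the diagonal gives the whole predicted polynomial. As in \cite{SY, BF}, we truncate near the end of the sum. The Weil bound leaves only the products $B_{k_1}B_{k_2}$ with $k_1,k_2\ll\log g$.

To evaluate these, we express the error as the mean of a $2\times2$ determinant of linear forms in the $B_k$. We then use the method of Harper \cite{H1, H2}, which conditions on the small primes and imposes a barrier on their Euler product (see also \cite{SZ} for a power series model). The primes $P$ that respect the barrier contribute little, by a ballot estimate. For the other $P$, the linear forms are dominated by a single short arc of the critical line. The matrix is then close to having rank one, and its determinant is again small.

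\section{Background}

Throughout, $n=2g+1$ and $g$ is large. Implied constants may depend on $q$, and on $\varepsilon>0$ where it occurs. We write $\cM_j$, $\cH_j$ and $\cP_j$ for the sets of monic, monic square-free and monic irreducible polynomials of degree $j$, and we drop the subscript to allow all degrees. Sums over polynomials are over monic ones, $Q$ denotes a monic irreducible, and $|f|=q^{\deg(f)}$. Averages over $P\in\cP_n$ and over $D\in\cH_n$ are written $\langle\,\cdot\,\rangle_{\cP}$ and $\langle\,\cdot\,\rangle_{\cH}$. A general reference is \cite{Ro}.

We have $\zeta_q(s)=(1-q^{1-s})^{-1}$, or equivalently $\prod_Q(1-u^{\deg(Q)})=1-qu$. Also $|\cH_j|=q^j$ for $j\le1$ and $|\cH_j|=q^j(1-1/q)$ for $j\ge2$, while
\begin{equation}\label{ppt}
|\cP_j|\le\frac{q^j}{j},\qquad |\cP_j|=\frac{q^j}{j}+O\Big(\frac{q^{j/2}}{j}\Big).
\end{equation}

Let $\chi_D(f)=(\frac Df)$ be the Jacobi symbol. By quadratic reciprocity, $(\frac Df)$ and $(\frac fD)$ differ by the sign $(-1)^{(q-1)\deg(D)\deg(f)/2}$. Put $L(s,\chi_D)=\sum_f\chi_D(f)|f|^{-s}$ and
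\[
a_j(D)=q^{-j/2}\sum_{f\in\cM_j}\chi_D(f),
\]
with $a_j(D)=0$ for $j<0$. For $D\in\cH_n$, the functional equation says that
\begin{equation}\label{fe}
a_j(D)=a_{2g-j}(D)\qquad(j\in\mathbb{Z}).
\end{equation}

We also need the sums $T(N,F)=\sum_{D\in\cM_N}(\frac DF)$, where $F\ne1$ is square-free. If $\deg(F)=2\gamma+1$, then $T(N,F)=q^{N-\gamma}T(2\gamma-N,F)$. If $\deg(F)=2\gamma+2$, the same relation holds for the partial sums $\sum_{N'\le N}T(N',F)$. In both cases, for $N\geq0$,
\begin{equation}\label{dual}
T(N,F)=\sum_{\deg(f)<\deg(F)-N}c\big(N,\deg(F),\deg(f)\big)\Big(\frac fF\Big),
\end{equation}
with coefficients of size $O(q^{N/2})$. Finally, Weil's Riemann Hypothesis implies the Lindel\"of bound (see \cite{AT, BCDGL}), and so by Cauchy's formula
\begin{equation}\label{lind}
T(N,F)\ll q^{N/2}|F|^{\varepsilon}.
\end{equation}

\section{Preliminary lemmas}

For $D\in\cH_n$ and $k\in\mathbb{Z}$, let
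\[
B_k(D)=a_{g+1-k}(D)-a_{g-1-k}(D).
\]
By \eqref{fe} we have $B_{-k}=-B_k$. In particular $B_0=0$.

\begin{lemma}\label{expand}
Let $P\in\cP_n$ and $x=q^{1/2-s}$. Then
\[
\Lambda(s,\chi_P)=\sum_{k=1}^{g+1}B_k(P)\frac{x^k-x^{-k}}{x-x^{-1}},\qquad B_k(P)=\sum_{f\in\cH_{g+1-k}}\frac{\chi_P(f)}{\sqrt{|f|}}\quad(1\le k\le g+1).
\]
\end{lemma}

\begin{proof}
We have $(x^{-1}-x)\Lambda(s,\chi_P)=\sum_{k\in\mathbb{Z}}B_k(P)x^{-k}$, and pairing $k$ with $-k$ gives the first formula. For the second, write each $f$ as $f_0e^2$ with $f_0$ square-free, and note that $\chi_P(e^2)=1$ when $\deg(f)\le g$.
\end{proof}

Let $h_k=|\cH_{g+1-k}|/q^{g+1-k}$. Thus $h_k=1-1/q$ for $k\le g-1$, and $h_g=h_{g+1}=1$. Define the real symmetric matrix
\[
\cE(k_1,k_2)=\langle B_{k_1}B_{k_2}\rangle_{\cP}-h_{k_1}\one_{k_1=k_2}\qquad(1\le k_1,k_2\le g+1).
\]
For the rest of the paper, $K=[10\log g]$.

\begin{lemma}\label{weil}
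For every fixed $A\ge0$, we have
\[
\sum_{\max\{k_1,k_2\}\ge K}(k_1k_2)^A|\cE(k_1,k_2)|\ll_A g^{-3}.
\]
\end{lemma}

\begin{proof}
If $f$ is not a square, the Weil bound gives $\langle\chi_P(f)\rangle_{\cP}\ll q^{-g}\deg(f)$ (see \cite[(2.5)]{R}). A product of two square-free polynomials is a square only when they are equal. Hence Lemma \ref{expand} gives $\cE(k_1,k_2)\ll gq^{-(k_1+k_2)/2}$, and it remains to note that $q^{-K/2}\ll g^{-5}$.
\end{proof}

In order to sieve, we need the mean of $\chi_D(\ell)B_{k_1}(D)B_{k_2}(D)$ over $\cH_n$. This is a form of the twisted shifted second moment, which Bui, Florea and Keating \cite{BFK} computed for $q\equiv1\pmod4$. We give a direct proof for all odd $q$, with a weaker error term.

Let the $\X(Q)$ be independent random variables, equal to $0$ with probability $1/(|Q|+1)$ and otherwise equally likely to be $1$ or $-1$. Extend $\X$ completely multiplicatively, and put
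\[
\mathcal{R}(F)=\langle\chi_D(F)\rangle_{\cH}-\E[\X(F)].
\]

\begin{lemma}\label{periodic}
Let $n/2\le m\le1.01n$. There is a function $\Psi_m$ on $\cM_m$ with
\[
\sum_{F\in\cM_m}|\mathcal{R}(F)-\Psi_m(F)|\ll q^{m-n/2-n/200+\varepsilon n},
\]
which is a finite sum of functions, each periodic modulo some polynomial of degree at most $n/4$.
\end{lemma}

\begin{proof}
Let $\eta=1/100$, and write $F=F_0e^2$ with $F_0$ square-free. If $F_0=1$, then
\[
\sum_{D\in\cH}\chi_D(F)u^{\deg(D)}=\frac{1-qu^2}{1-qu}\prod_{Q|F}\big(1+u^{\deg(Q)}\big)^{-1}.
\]
The pole at $u=1/q$ contributes $|\cH_n|\,\E[\X(F)]$ to the coefficient of $u^n$. Moving the contour to $|u|=q^{-1/2}$ therefore gives
\begin{equation}\label{Rbound}
\mathcal{R}(F)\ll q^{-n/2+\varepsilon n}.
\end{equation}
If $F_0\ne1$, the same generating series equals
\[
(1-qu^2)\prod_{Q|F}\big(1-u^{2\deg(Q)}\big)^{-1}\prod_{Q|e}\Big(1-\Big(\frac Q{F_0}\Big)u^{\deg(Q)}\Big)\sum_{N\ge0}T(N,F_0)u^N.
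\]
Hence, much as in \cite[Lemma 2.2]{F},
\[
\mathcal{R}(F)=\frac1{|\cH_n|}\sum_{s=0}^1(-q)^s\sum_{C|F^\infty}\sum_{d|e}\mu(d)\Big(\frac d{F_0}\Big)T\big(n-2s-2\deg(C)-\deg(d),F_0\big).
\]
We have $\sum_{C|F^\infty}|C|^{-1/2}\ll q^{\varepsilon n}$. So by \eqref{lind}, the bound \eqref{Rbound} holds in this case too, and the terms with $\deg(C)>\eta n$ contribute $O(q^{-n/2-\eta n/2+\varepsilon n})$. We discard these terms. Only $O(q^{m-\eta n})$ polynomials $F\in\cM_m$ have $\deg(e)>\eta n$, and they include the squares. By \eqref{Rbound}, we may replace $\mathcal{R}(F)$ by $0$ for these $F$.

To the remaining terms we apply \eqref{dual}. This gives a linear combination, with coefficients of size $O(q^{-n/2})$ that do not depend on $F$, of the $O(q^{7\eta n})$ functions
\[
F\longmapsto\one_{e^2|F}\,\one_{C|F^\infty}\,\mu^2(F/e^2)\Big(\frac{df}{F/e^2}\Big),
\]
where $e,C,d$ have degree at most $\eta n$ and $\deg(f)\le4\eta n+2$. In the identity $\mu^2(F_0)=\sum_{b^2|F_0}\mu(b)$, keep only the terms with $\deg(b)\le8\eta n$. Summed over $F$, the error so introduced is $O(q^{-n/2+7\eta n+m-8\eta n})$, which is acceptable.

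Let $\Psi_m$ be the resulting function. By reciprocity, each of its terms depends only on $F$ modulo $b^2e^2Cdf$. This modulus has degree at most $24\eta n+2\le n/4$.
\end{proof}

For $\theta\in[0,\pi]$, put $z_Q=e^{i\theta\deg(Q)}/\sqrt{|Q|}$. We define two further laws under which the $\X(Q)$ are independent. The first is given by
\[
\PP_\theta\big(\X(Q)=\pm1\big)=\frac{|1\pm z_Q|^2}{2(1+1/|Q|)}.
\]
Under the second, $\widetilde\PP_\theta$, the variable $\X(Q)$ vanishes with probability
\[
\nu_Q=\frac{|1-z_Q^2|^2}{|1-z_Q^2|^2+|Q|+1},
\]
and otherwise follows $\PP_\theta$. The corresponding expectations are $\E_\theta$ and $\widetilde\E_\theta$. Since $|1-z_Q^2|\le1+1/|Q|$, we have
\begin{equation}\label{nu}
\nu_Q\le1/|Q|.
\end{equation}
Also $\nu_Q=1/|Q|+O(|Q|^{-2})$, so the product
\[
\rho(\theta)=\prod_Q\frac{1-1/|Q|}{1-\nu_Q}
\]
converges absolutely.

\begin{lemma}\label{twisted}
For $\deg(\ell)\le n/1000$ and $1\le k_1,k_2\le n/10$, we have
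\[
\big\langle\chi_D(\ell)B_{k_1}B_{k_2}\big\rangle_{\cH}=\frac2\pi\int_0^\pi\sin(k_1\theta)\sin(k_2\theta)\rho(\theta)\widetilde\E_\theta[\X(\ell)]\,d\theta+O(q^{-n/300}).
\]
\end{lemma}

\begin{proof}
Fix $\ell$, and define $a_j(\X)$ and $B_k(\X)$ by putting $\X$ in place of $\chi_D$. For $n/4\le i,j\le g+1$, we have
\[
\big\langle\chi_D(\ell)a_ia_j\big\rangle_{\cH}-\E[\X(\ell)a_i(\X)a_j(\X)]=q^{-(i+j)/2}\sum_{f_1\in\cM_i}\sum_{f_2\in\cM_j}\mathcal{R}(f_1f_2\ell).
\]
By Lemma \ref{periodic} and the divisor bound, replacing $\mathcal{R}$ by $\Psi_{i+j+\deg(\ell)}$ costs
\[
O(|\ell|q^{-n/200+\varepsilon n})=O(q^{-n/300}).
\]
Both $f_1$ and $f_2$ are exactly equidistributed to every modulus of degree at most $n/4$. So after this replacement the right-hand side depends only on $i+j$. Hence there is a function $H$ such that
\begin{equation}\label{hankel}
\big\langle\chi_D(\ell)B_{k_1}B_{k_2}\big\rangle_{\cH}=\E[\X(\ell)B_{k_1}(\X)B_{k_2}(\X)]+H(k_1+k_2)+O(q^{-n/300})
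\end{equation}
for all $0\le k_1,k_2\le n/5$.

Write $u_Q=u^{\deg(Q)}/\sqrt{|Q|}$ and $v_Q=v^{\deg(Q)}/\sqrt{|Q|}$. The expectation in \eqref{hankel} is the coefficient of $u^{g+1-k_1}v^{g+1-k_2}$ in
\[
\E\bigg[\X(\ell)\prod_Q\frac{(1-u_Q^2)(1-v_Q^2)}{(1-\X(Q)u_Q)(1-\X(Q)v_Q)}\bigg]=\frac{\mathcal{A}(u,v)}{1-uv}.
\]
Here $\mathcal{A}=\prod_Q\mathcal{A}_Q$, with
\[
\mathcal{A}_Q=\frac{1-u_Qv_Q}{|Q|+1}\times
\begin{cases}
(1-u_Q^2)(1-v_Q^2)+|Q|(1+u_Qv_Q)&\text{if }Q\nmid\ell,\\
|Q|(u_Q+v_Q)&\text{if }\operatorname{ord}_Q(\ell)\text{ is odd},\\
|Q|(1+u_Qv_Q)&\text{otherwise}.
\end{cases}
\]
Comparing local factors shows that $\mathcal{A}(e^{i\theta},e^{-i\theta})=\rho(\theta)\widetilde\E_\theta[\X(\ell)]$.

For $|u|,|v|\le q^{1/8}$, we have $\mathcal{A}_Q=1+O(|Q|^{-3/2})$ if $Q\nmid\ell$, and $|\mathcal{A}_Q|\le4$ if $Q|\ell$. So the Taylor coefficients of $\mathcal{A}$ satisfy $c_{r,s}\ll q^{\varepsilon n-(r+s)/8}$. The coefficient of $u^iv^j$ in $\mathcal{A}/(1-uv)$ is the sum of the $c_{r,s}$ with $r-s=i-j$ and $r\le i$. For $i,j\ge n/4$, dropping the last condition costs $O(q^{-n/20})$. Since $\mathcal{A}$ is symmetric, \eqref{hankel} becomes
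\[
\big\langle\chi_D(\ell)B_{k_1}B_{k_2}\big\rangle_{\cH}=\mathcal{T}(k_1-k_2)+H(k_1+k_2)+O(q^{-n/300}),
\]
where
\[
\mathcal{T}(k)=\frac1\pi\int_0^\pi\cos(k\theta)\rho(\theta)\widetilde\E_\theta[\X(\ell)]\,d\theta.
\]
Now take $k_2=0$. As $B_0(D)=0$, we obtain $H(k)=-\mathcal{T}(k)+O(q^{-n/300})$ for $0\le k\le n/5$. The mean is therefore $\mathcal{T}(k_1-k_2)-\mathcal{T}(k_1+k_2)+O(q^{-n/300})$, as required.
\end{proof}

\section{Upper bounds}

By a \emph{sine polynomial} we mean a finite sum $\psi(\theta)=\sum_{k\ge1}\psi_k\sin(k\theta)$ with real coefficients. We write
\[
B_D[\psi]=\sum_k\psi_kB_k(D),\qquad\|\psi\|^2=\sum_k\psi_k^2=\frac2\pi\int_0^\pi\psi(\theta)^2\,d\theta.
\]
Let $y=2^R$ be the largest power of $2$ not exceeding $n^{1/20}$, so that $R\asymp K$. Call a prime \emph{small} if its degree is at most $y$. Define $Y(D)\in\mathbb{R}^y$ by
\[
Y_j(D)=q^{-j/2}\sum_{Q\in\cP_j}\chi_D(Q)\qquad(1\le j\le y),
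\]
and define $\Y$ in the same way from $\X$. For $U\subset\mathbb{R}^y$, let $U^+=\{v+v':v\in U,\ \|v'\|_1\le1\}$. Our first bound controls a mean square in which $Y(P)$ is restricted to an arbitrary set.

\begin{proposition}\label{cond}
For every sine polynomial $\psi$ of degree at most $n/10$ and every $U\subset\mathbb{R}^y$, we have
\[
\big\langle\one_{Y(P)\in U}\,B_P[\psi]^2\big\rangle_{\cP}\ll\int_0^\pi\psi(\theta)^2\Big(\PP_\theta(\Y\in U^+)+\frac1y\Big)d\theta.
\]
\end{proposition}

We shall apply it to the following sets. Put $J=K^2$ and $V=10\log K$, and let $I_i=[\pi(i-1)/J,\pi i/J)$ for $1\le i\le J$. For $1\le r\le R$ and $v\in\mathbb{R}^y$, let
\[
\Gamma_r=\{\pi a/2^r:a=0,1,\dots,2^r-1\},\qquad S_r(\phi;v)=\sum_{j\le2^r}v_j\cos(j\phi).
\]
Let $U_i$ be the set of $v$ such that
\[
S_r(\phi;v)>r\log2+V\quad\text{for some }1\le r\le R\text{ and some }\phi\in\Gamma_r\cap I_i,
\]
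and let $U_0$ be the complement of $U_1\cup\dots\cup U_J$.

\begin{proposition}\label{barrier}
Uniformly for $\theta\in[0,\pi]$, we have
\begin{equation}\label{good}
\PP_\theta(\Y\in U_0^+)\ll\frac{\log K}{\sqrt K}.
\end{equation}
If $1\le i\le J$ and $\theta$ is at distance at least $1/J$ from $I_i$, then
\begin{equation}\label{bad}
\PP_\theta(\Y\in U_i^+)\ll K^{-10}.
\end{equation}
\end{proposition}

We begin by constructing a majorant for the primes.

\begin{lemma}\label{sieve}
There are non-negative functions $w$ on $\cH_n$ and $W$ on $[0,\pi]$, with $w=1$ on $\cP_n$ and $W\ll1/n$, for which the following holds. Let $\psi$ be a sine polynomial of degree at most $n/10$ with $\|\psi\|=1$, and let $\ell$ be a product of small primes with $\deg(\ell)\le\sqrt n$. Then
\[
\big\langle w(D)\chi_D(\ell)B_D[\psi]^2\big\rangle_{\cH}=\int_0^\pi\psi(\theta)^2W(\theta)\E_\theta[\X(\ell)]\,d\theta+O\big(\exp(-n^{3/4})\big).
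\]
\end{lemma}

\begin{proof}
Let $Z=[n/10^4]$, and let $d$ range over the square-free polynomials of degree at most $Z$ with no small prime factor. Selberg's weights (see \cite[Chapter 6]{IK}) satisfy $\lambda_1=1$, $|\lambda_d|\le1$ and
\[
\sum_{d_1,d_2}\frac{\lambda_{d_1}\lambda_{d_2}}{|[d_1,d_2]|}=\frac1G,\qquad\text{where }G=\sum_d\frac1{\varphi(d)}\ge1.
\]
Expanding in geometric series, we have
\begin{equation}\label{G}
G\prod_{Q\text{ small}}\Big(1-\frac1{|Q|}\Big)^{-1}\ge\sum_{\deg(f)\le Z}\frac1{|f|}=Z+1.
\end{equation}
For $\chi=\chi_D$ or $\chi=\X$, put
\[
\omega=\bigg(\sum_d\lambda_d\prod_{Q|d}\big(1-\chi(Q^2)\big)\bigg)^2,
\]
and let $\Omega$ be the number of small $Q$ with $\chi(Q)=0$. We take
\[
w=\omega\one_{\Omega=0},\qquad W(\theta)=\frac2\pi\rho(\theta)\widetilde\E_\theta[\omega\one_{\Omega=0}].
\]
Clearly $w=1$ on $\cP_n$.

Let $\mathcal{Q}_0$ and $\mathcal{Q}_1$ be disjoint finite sets of primes. By \eqref{nu}, every factor of $\rho(\theta)$ is at most $1$, and so
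\[
\rho(\theta)\prod_{Q\in\mathcal{Q}_0}\nu_Q\prod_{Q\in\mathcal{Q}_1}(1-\nu_Q)\le\prod_{Q\in\mathcal{Q}_0}\frac1{|Q|}\prod_{Q\in\mathcal{Q}_1}\Big(1-\frac1{|Q|}\Big).
\]
Thus, for non-negative functions of the set of $Q$ with $\X(Q)=0$, we may bound $\rho\,\widetilde\E_\theta$ by the expectation in which each $\X(Q)$ vanishes independently with probability $1/|Q|$. With \eqref{G}, this gives $W\ll1/n$. With $s_0=\lceil n^{3/4}\rceil$, it also gives
\begin{equation}\label{brun}
\rho(\theta)\widetilde\E_\theta\Big[\omega\binom{\Omega}{s_0}\Big]\le\frac{(1+\log y)^{s_0}}{s_0!}\ll e^{-s_0}.
\end{equation}

For $s\le s_0$, the number $\binom\Omega s$ is the sum of $\prod(1-\chi(Q^2))$ over all sets of $s$ small primes. Hence $\omega\binom\Omega s\chi(\ell)$ is a linear combination of values $\chi(\ell')$ with $\deg(\ell')\le4Z+O(n^{4/5})\le n/1000$. The absolute values of its coefficients sum to at most $q^{4Z+O(n^{4/5})}$. As $(\sum_k|\psi_k|)^2\le n$, Lemma \ref{twisted} gives
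\begin{equation}\label{each}
\Big\langle\omega\binom\Omega s\chi_D(\ell)B_D[\psi]^2\Big\rangle_{\cH}=\frac2\pi\int_0^\pi\psi^2\rho\,\widetilde\E_\theta\Big[\omega\binom\Omega s\X(\ell)\Big]d\theta+O(q^{-n/400}).
\end{equation}
We take the alternating sum of \eqref{each} over $s<s_0$, and apply on both sides the inequality
\[
\bigg|\one_{\Omega=0}-\sum_{s<s_0}(-1)^s\binom\Omega s\bigg|\le\binom\Omega{s_0}.
\]
Both remainders are $O(e^{-s_0})$, by \eqref{brun} and the case $s=s_0$, $\ell=1$ of \eqref{each}. Finally, $\omega$ involves no small prime, so
\[
\widetilde\E_\theta[\omega\one_{\Omega=0}\X(\ell)]=\widetilde\E_\theta[\omega\one_{\Omega=0}]\,\E_\theta[\X(\ell)].
\]
The lemma follows.
\end{proof}

We record the facts about $\PP_\theta$ that we need. Since
\[
\E_\theta[\X(Q)]=\frac{2\sqrt{|Q|}\cos(\theta\deg(Q))}{|Q|+1},
\]
we see from \eqref{ppt} that $|\E_\theta[\Y_j]|\le2/j$ and
\begin{equation}\label{mean}
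\E_\theta[\Y_j]=\frac{2\cos(j\theta)}j+O(q^{-j/2}),\qquad\operatorname{Var}_\theta(\Y_j)=\frac1j+O(q^{-j/2}).
\end{equation}
Hoeffding's lemma states that $\E[e^{c(X-\E[X])}]\le e^{c^2/2}$ for real $c$ when $X$ takes values in $[-1,1]$. So for real $c_j$,
\begin{equation}\label{hoeff}
\E_\theta\bigg[\exp\Big(\sum_jc_j\big(\Y_j-\E_\theta[\Y_j]\big)\Big)\bigg]\le\exp\Big(\sum_j\frac{c_j^2}{2j}\Big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{cond}]
We may assume that $\|\psi\|=1$. Define finitely supported positive measures on $\mathbb{R}^y$ by
\[
\sigma(E)=n\big\langle w(D)B_D[\psi]^2\one_{Y(D)\in E}\big\rangle_{\cH},\qquad\sigma'(E)=n\int_0^\pi\psi^2W\,\PP_\theta(\Y\in E)\,d\theta.
\]
The total mass of $\sigma'$ is $O(1)$. Since $|\cP_n|\gg|\cH_n|/n$ and $W\ll1/n$, it suffices to show that
\begin{equation}\label{compare}
\sigma(U)\ll\sigma'(U^+)+1/y.
\end{equation}

Let $N=y^6$ and $t\in[-y^2,y^2]^y$. For $s\le2N$, the power $(t\cdot Y(D))^s$ is a linear combination of values $\chi_D(\ell)$, where $\ell$ is a product of small primes and $\deg(\ell)\le2y^7\le\sqrt n$. The absolute values of its coefficients sum to at most $\exp(O(y^7))$. So by Lemma \ref{sieve},
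\[
\int(t\cdot v)^s\,d\sigma(v)=\int(t\cdot v)^s\,d\sigma'(v)+O(e^{-\sqrt n})\qquad(0\le s\le2N).
\]
By \eqref{mean} and \eqref{hoeff}, we also have
\[
\int\frac{(t\cdot v)^{2N}}{(2N)!}\,d\sigma'(v)\le4^{-N}\int\cosh(2t\cdot v)\,d\sigma'(v)\ll4^{-N}e^{O(y^5)}\ll e^{-N}.
\]
Expanding $e^{it\cdot v}$ by Taylor's theorem, we conclude that the Fourier transforms of $\sigma$ and $\sigma'$ differ by $O(e^{-N})$ on $[-y^2,y^2]^y$.

Let $\xi_1,\dots,\xi_y$ be independent, each with density proportional to $(\sin(x/4)/x)^4$, and let $\pi_0$ be the law of $\xi=y^{-2}(\xi_1,\dots,\xi_y)$. The Fourier transform of $\pi_0$ is supported in $[-y^2,y^2]^y$. By Fourier inversion, the densities of $\sigma*\pi_0$ and $\sigma'*\pi_0$ differ everywhere by $O(y^{2y}e^{-N})$. By Markov's inequality, $\|\xi\|_1>1/2$ with probability $O(1/y)$.

We may assume that $U$ lies in the support of $\sigma$, and hence in $[-q^y,q^y]^y$. Then $U'=\{v+v':v\in U,\ \|v'\|_1\le1/2\}$ has volume at most $\exp(O(y^2))$. Therefore
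\[
\tfrac12\sigma(U)\le(\sigma*\pi_0)(U')\le(\sigma'*\pi_0)(U')+O(e^{-y})\le\sigma'(U^+)+O(1/y),
\]
which proves \eqref{compare}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{barrier}]
Write $S_r(\phi)=S_r(\phi;\Y)$. We use the elementary estimate
\begin{equation}\label{cos}
C_m(t):=\sum_{j\le m}\frac{\cos(jt)}j=\log\min\Big\{m,\frac1{|\sin(t/2)|}\Big\}+O(1).
\end{equation}

We first prove \eqref{bad}. Let $m=2^r$ and $\phi\in\Gamma_r\cap I_i$. By \eqref{mean} and \eqref{hoeff},
\[
\log\E_\theta\big[e^{2S_r(\phi)}\big]\le2C_m(\theta-\phi)+2C_m(\theta+\phi)+C_m(0)+C_m(2\phi)+O(1).
\]
Since $\theta,\phi\in[0,\pi]$, we have $|\sin((\theta\pm\phi)/2)|\gg|\theta-\phi|\ge1/J$. Markov's inequality now gives
\[
\PP_\theta\big(S_r(\phi)>\log m+V-1\big)\ll\frac{J^4e^{-2V}}m\min\Big\{m,\frac1{\sin\phi}\Big\}.
\]
Summing over $\phi$ and $r$, we obtain $\PP_\theta(\Y\in U_i^+)\ll J^4R^2e^{-2V}\ll K^{-10}$.

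We turn to \eqref{good}. Choose $\theta_r\in\Gamma_r$ with $|\theta-\theta_r|\le\pi/2^r$. The coefficient of $\Y_j$ in $S_r(\theta)-S_r(\theta_r)$ is $O(j/2^r)$, so \eqref{mean} and \eqref{hoeff} give $\E_\theta[e^{2(S_r(\theta)-S_r(\theta_r))}]\ll1$. Hence, outside an event of probability $O(Re^{-2V})=O(1/K)$, we have $S_r(\theta)\le S_r(\theta_r)+V$ for all $r$.

Put $M_0=0$ and $M_r=S_r(\theta)-\E_\theta[S_r(\theta)]$. This is a martingale with independent increments. By \eqref{mean} and \eqref{cos}, uniformly in $\theta$,
\[
\E_\theta[S_r(\theta)]\ge r\log2-O(1),\qquad\E_\theta[M_R^2]\gg R.
\]
If $\Y\in U_0^+$, then $S_r(\theta_r)\le r\log2+V+1$ for all $r$. So it is enough to prove the ballot estimate
\begin{equation}\label{ballot}
\PP_\theta\big(M_r\le\alpha\text{ for all }r\le R\big)\ll\frac{\alpha}{\sqrt R},\qquad\text{where }\alpha=3V.
\end{equation}

Let $\Delta=\max_r|M_r-M_{r-1}|$. By \eqref{hoeff}, each increment has bounded exponential moments, so a union bound gives $\E_\theta[\Delta^2]\ll(\log R)^2\ll\alpha^2$. Put $\beta=\sqrt R$. Let $\tau$ be the first $r\le R$ with $M_r\notin[-\beta,\alpha]$, and let $\tau=R$ if there is none. Then $\E_\theta[M_\tau]=0$ and
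\[
-\beta-\Delta\le M_\tau\le\alpha+\Delta.
\]
Markov's inequality for $\alpha+\Delta-M_\tau$ gives $\PP_\theta(M_\tau<-\beta)\ll\alpha/\beta$. Taking expectations in $(\alpha+\Delta-M_\tau)(\beta+\Delta+M_\tau)\ge0$ gives
\[
\E_\theta[M_\tau^2]\le\E_\theta[(\alpha+\Delta)(\beta+\Delta)]\ll\alpha\beta.
\]
On the other hand,
\[
\E_\theta[M_\tau^2]=\sum_{r\le R}\PP_\theta(\tau\ge r)\,\E_\theta[(M_r-M_{r-1})^2]\gg R\,\PP_\theta(\tau=R).
\]
So $\PP_\theta(\tau=R)\ll\alpha/\sqrt R$. The event in \eqref{ballot} forces either $\tau=R$ or $M_\tau<-\beta$, and the proof is complete.
\end{proof}

\section{The main proposition}

Put $\kappa(\theta)=\cos(2K\theta)$. For a sine polynomial $\psi$, consider the determinant
\[
\mathcal{D}_P[\psi]=B_P[\psi]\,B_P[\kappa^2\psi]-B_P[\kappa\psi]^2.
\]

\begin{proposition}\label{det}
If $\psi$ has degree at most $K$ and $\|\psi\|=1$, then
\[
\big\langle|\mathcal{D}_P[\psi]|\big\rangle_{\cP}\ll\frac{\log K}{\sqrt K}.
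\]
\end{proposition}

\begin{proof}
By linearity, for every real $c$ we have
\begin{equation}\label{shift}
\mathcal{D}_P[\psi]=B_P[\psi]\,B_P[(\kappa-c)^2\psi]-B_P[(\kappa-c)\psi]^2.
\end{equation}
We use a different $c$ on each $U_i$, namely $c_0=0$ and $c_i=\kappa(\pi i/J)$ for $1\le i\le J$. Let
\[
m_s(i)=\int_0^\pi\psi^2(\kappa-c_i)^s\Big(\PP_\theta(\Y\in U_i^+)+\frac1y\Big)d\theta.
\]
By \eqref{shift}, Proposition \ref{cond} and the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\big\langle\one_{Y(P)\in U_i}|\mathcal{D}_P[\psi]|\big\rangle_{\cP}\ll\sqrt{m_0(i)m_4(i)}+m_2(i)\ll\sqrt{m_0(i)m_4(i)}.
\end{equation}
For $i=0$ this is $O(\log K/\sqrt K)$, by \eqref{good}.

Now let $i\ge1$. Let $I_i'$ be the set of $\theta\in[0,\pi]$ within $1/J$ of $I_i$, and put $p_i=\int_{I_i'}\psi^2\,d\theta$. The intervals $I_i'$ have bounded overlap, so $\sum_ip_i\ll1$. On $I_i'$ we have $\kappa-c_i\ll K/J=1/K$, and outside $I_i'$ we may use \eqref{bad}. Since $1/y\ll K^{-10}$, we get
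\[
m_0(i)\ll p_i+K^{-10},\qquad m_4(i)\ll K^{-4}p_i+K^{-10}.
\]
Thus \eqref{cs} is $O(K^{-2}p_i+K^{-5})$, and its sum over $1\le i\le J$ is $O(K^{-2})$. The sets $U_0,\dots,U_J$ cover $\mathbb{R}^y$, so the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{orth}}

For sine polynomials $\psi,\psi'$ of degree at most $g-1$, put $\cE[\psi,\psi']=\sum_{k_1,k_2}\psi_{k_1}\psi'_{k_2}\cE(k_1,k_2)$. Then
\[
\big\langle B_P[\psi]B_P[\psi']\big\rangle_{\cP}=\Big(1-\frac1q\Big)\frac2\pi\int_0^\pi\psi\psi'\,d\theta+\cE[\psi,\psi'].
\]
Let $\psi$ be as in Proposition \ref{det}. Since $\psi\cdot\kappa^2\psi=(\kappa\psi)^2$, the two integrals cancel in the mean of $\mathcal{D}_P[\psi]$, and we are left with
\[
\big\langle\mathcal{D}_P[\psi]\big\rangle_{\cP}=\tfrac12\cE[\psi,\psi]+\tfrac12\cE\big[\psi,\cos(4K\theta)\psi\big]-\cE[\kappa\psi,\kappa\psi].
\]
The sine polynomials $\kappa\psi$ and $\cos(4K\theta)\psi$ have bounded coefficients, and involve only frequencies $k\ge K$. So the last two terms are $O(g^{-3})$ by Lemma \ref{weil}. Proposition \ref{det} therefore gives
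\[
\cE[\psi,\psi]\ll\frac{\log K}{\sqrt K}.
\]
As $\cE$ is real and symmetric, this bounds the operator norm of its block $k_1,k_2\le K$. By Lemma \ref{weil}, the other entries contribute $O(g^{-3})$. Hence
\begin{equation}\label{op}
\|\cE\|_{\mathrm{op}}\ll\frac{\log\log g}{\sqrt{\log g}}.
\end{equation}

Put $b_k=q^{(g+1-k)/2}c_{g+1-k}$. By Lemma \ref{expand}, the left-hand side in Theorem \ref{orth} is
\[
\Big\langle\Big|\sum_kb_kB_k\Big|^2\Big\rangle_{\cP}=\sum_kh_k|b_k|^2+O\Big(\|\cE\|_{\mathrm{op}}\sum_k|b_k|^2\Big).
\]
The first sum on the right equals $\sum_{f\in\cH_{\le g}}|c_{\deg(f)}|^2$. Since $h_k\ge2/3$, the theorem follows from \eqref{op}.

\section{Proof of Theorem \ref{main} and Corollary \ref{deriv}}

We have $(x^k-x^{-k})/(x-x^{-1})=\sum_{i=0}^{k-1}x^{k-1-2i}$, and $\gamma_m(k)=0$ for odd $m$. Differentiating in Lemma \ref{expand} therefore gives
\[
\frac{\Lambda^{(m)}(\frac12,\chi_P)}{(\log q)^m}=\sum_{k=1}^{g+1}\gamma_m(k)B_k(P).
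\]
So the mean in Corollary \ref{deriv} equals
\[
\sum_{k=1}^{g+1}h_k\gamma_{m_1}(k)\gamma_{m_2}(k)+\sum_{k_1,k_2}\gamma_{m_1}(k_1)\gamma_{m_2}(k_2)\cE(k_1,k_2).
\]
The first sum is the stated main term. In the second we use $|\gamma_m(k)|\le k^{m+1}$. The terms with $\max\{k_1,k_2\}\ge K$ contribute $O(g^{-3})$, by Lemma \ref{weil}. By \eqref{op}, the others contribute at most
\[
K^{m_1+3/2}K^{m_2+3/2}\|\cE\|_{\mathrm{op}}\ll(\log g)^{m_1+m_2+5/2}\log\log g.
\]
This proves Corollary \ref{deriv}. When $m_1=m_2=0$, the main term is
\begin{align}
\sum_{k=1}^{g+1}h_kk^2&=\frac{(g+1)(g+2)(2g+3)}6-\frac{(g-1)g(2g-1)}{6q}\nonumber\\
&=\frac{g^3}{3\zeta_q(2)}+g^2\Big(\frac32+\frac1{2q}\Big)+g\Big(\frac{13}6-\frac1{6q}\Big)+1,\label{poly}
\end{align}
and we obtain Theorem \ref{main}.

\section{Checking the coefficients}\label{check}

We verify that \eqref{poly} is exactly the polynomial predicted in \cite{AJS} by the recipe of \cite{CFKRS}. The prediction is the limit, as $u,v\to1$, of
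\begin{equation}\label{recipe}
\sum_{\epsilon_1,\epsilon_2=\pm1}(u^{\epsilon_1}v^{\epsilon_2})^{-g}\mathcal{F}(u^{\epsilon_1},v^{\epsilon_2}),
\end{equation}
where $\mathcal{F}$ is the continuation of the diagonal series
\[
\mathcal{F}(u,v)=\sum_{f_1f_2=\square}\frac{u^{\deg(f_1)}v^{\deg(f_2)}}{\sqrt{|f_1f_2|}}=\frac{1-u^2v^2/q}{(1-uv)(1-u^2)(1-v^2)}.
\]
We have $(uv)^{-g}\mathcal{F}(u,v)=\Phi(uv)/\big((u-u^{-1})(v-v^{-1})\big)$, with
\[
\Phi(x)=\frac{1-x^2/q}{x^{g+1}(1-x)}=\sum_{k=1}^{g+1}h_kx^{-k}+\frac{1-1/q}{1-x}.
\]
Since $\Phi(x)+\Phi(1/x)=\sum_kh_k(x^k+x^{-k})+1-1/q$, the expression \eqref{recipe} equals
\[
\sum_{k=1}^{g+1}h_k\,\frac{u^k-u^{-k}}{u-u^{-1}}\cdot\frac{v^k-v^{-k}}{v-v^{-1}}.
\]
Its limit as $u,v\to1$ is \eqref{poly}.

\begin{thebibliography}{MPPRW}

\bibitem[AT]{AT} S. A. Altu\u{g} and J. Tsimerman, \emph{Metaplectic Ramanujan conjecture over function fields with applications to quadratic forms}, Int. Math. Res. Not. (2014), 3465--3558.

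\bibitem[AJS]{AJS} J. C. Andrade, H. Jung and A. Shamesaldeen, \emph{The integral moments and ratios of quadratic Dirichlet $L$--functions over monic irreducible polynomials in $\mathbb{F}_q[T]$}, Ramanujan J. \textbf{56} (2021), 23--66.

\bibitem[AK]{AK} J. C. Andrade and J. P. Keating, \emph{Mean value theorems for $L$--functions over prime polynomials for the rational function field}, Acta Arith. \textbf{161} (2013), 371--385.

\bibitem[BP]{BP} S. Baluyot and K. Pratt, \emph{Dirichlet $L$--functions of quadratic characters of prime conductor at the central point}, J. Eur. Math. Soc. \textbf{24} (2022), 369--460.

\bibitem[BDPW]{BDPW} J. Bergstr\"om, A. Diaconu, D. Petersen and C. Westerland, \emph{Hyperelliptic curves, the scanning map, and moments of families of quadratic $L$--functions}, arXiv:2302.07664.

\bibitem[BCDGL]{BCDGL} A. Bucur, E. Costa, C. David, J. Guerreiro and D. Lowry-Duda, \emph{Traces, high powers and one level density for families of curves over finite fields}, Math. Proc. Cambridge Philos. Soc. \textbf{165} (2018), 225--248.

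\bibitem[BF]{BF} H. M. Bui and A. Florea, \emph{Moments of Dirichlet $L$--functions with prime conductors over function fields}, Finite Fields Appl. \textbf{64} (2020), 101659.

\bibitem[BFK]{BFK} H. M. Bui, A. Florea and J. P. Keating, \emph{The Ratios Conjecture and upper bounds for negative moments of $L$--functions over function fields}, arXiv:2109.10396.

\bibitem[BG]{BG} D. Bump and A. Gamburd, \emph{On the averages of characteristic polynomials from classical groups}, Comm. Math. Phys. \textbf{265} (2006), 227--274.

\bibitem[CFKRS]{CFKRS} J. B. Conrey, D. W. Farmer, J. P. Keating, M. O. Rubinstein and N. C. Snaith, \emph{Integral moments of $L$--functions}, Proc. London Math. Soc. \textbf{91} (2005), 33--104.

\bibitem[F]{F} A. Florea, \emph{Improving the error term in the mean value of $L(\frac12,\chi)$ in the hyperelliptic ensemble}, Int. Math. Res. Not. (2017), 6119--6148.

\bibitem[H1]{H1} A. J. Harper, \emph{Moments of random multiplicative functions, I: Low moments, better than squareroot cancellation, and critical multiplicative chaos}, Forum Math. Pi \textbf{8} (2020), e1.

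\bibitem[H2]{H2} A. J. Harper, \emph{The typical size of character and zeta sums is $o(\sqrt x)$}, arXiv:2301.04390.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem[J]{J} M. Jutila, \emph{On the mean value of $L(\frac12,\chi)$ for real characters}, Analysis \textbf{1} (1981), 149--161.

\bibitem[L]{L} J. Li, \emph{The second moment of quadratic Dirichlet $L$--functions of prime conductor}, arXiv:2612.25932.

\bibitem[M]{M} J. MacMillan, \emph{The mixed second moment of quadratic Dirichlet $L$--functions with prime conductors}, arXiv:2608.25721.

\bibitem[MPPRW]{MPPRW} J. Miller, P. Patzt, D. Petersen and O. Randal-Williams, \emph{Uniform twisted homological stability}, arXiv:2402.00354.

\bibitem[Ro]{Ro} M. Rosen, \emph{Number theory in function fields}, Graduate Texts in Mathematics 210, Springer, 2002.

\bibitem[Ru]{R} Z. Rudnick, \emph{Traces of high powers of the Frobenius class in the hyperelliptic ensemble}, Acta Arith. \textbf{143} (2010), 81--99.

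\bibitem[SY]{SY} K. Soundararajan and M. P. Young, \emph{The second moment of quadratic twists of modular $L$--functions}, J. Eur. Math. Soc. \textbf{12} (2010), 1097--1116.

\bibitem[SZ]{SZ} K. Soundararajan and A. Zaman, \emph{A model problem for multiplicative chaos in number theory}, Enseign. Math. \textbf{68} (2022), 307--340.

\end{thebibliography}

\end{document}
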